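\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Var}{Var}

\title{Community detection on arbitrary networks:\\ fundamental limits and local recovery algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limits of community detection are well understood when every pair of vertices is equally likely to interact. On a general network, the available tool is a converse: recovery is impossible when an associated bond percolation is subcritical. This paper proves a matching achievability result for two symmetric communities, with no assumption on the network.

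There are three contributions. (i) On every network there is an estimator whose error pattern is \emph{exactly} a sample from a ferromagnetic Ising model, with couplings given by the Chernoff--Hellinger divergence of Abbe and Sandon. (ii) It follows that percolation determines the weak recovery threshold of every network up to a factor $4$ in the signal strength. No factor below $2$ is possible. (iii) When expected degrees are bounded and an arbitrarily small fraction of the labels is revealed, a polynomial-time algorithm matches the best accuracy that any estimator attains with a quarter of the data.

The first two results extend to censored block models with $k$ communities, with $2k$ in place of $4$, and to all linear codes. In a binary linear code, every bit that can be recovered from erasures can also be recovered from errors.
\end{abstract}

\section{Introduction}

In the stochastic block model, the chance that two vertices interact depends only on their communities. In most networks it also depends on location, activity and what was measured. These features can be recorded in a weighted \emph{host} graph, which gives each pair its opportunity to interact. The classical model is the case of a complete host.

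For the complete host, Abbe and Sandon \cite{AS} showed that exact recovery is governed by one information measure, the Chernoff--Hellinger (CH) divergence. They closed by asking for such measures in other models, as a step towards a theory for general networks. We take up that question for arbitrary hosts. There are three standard requirements.
\begin{itemize}
\item \textbf{Weak recovery} asks for a labelling correlated with the truth. On the complete host, the threshold is known for two symmetric communities \cite{MNS1,Mas,MNS2}, and recently for three \cite{OAI}. Positive results for lattices and Euclidean graphs use arguments specific to those geometries \cite{AMMSS,ABS}.
\item \textbf{Partial recovery} asks for the best accuracy. On the complete host with large degrees, the error rate is exponentially small in the CH-divergence \cite{YP16,ZZ}.
\item \textbf{Exact recovery} asks for all the labels. Here a union bound over cuts is a natural tool on any host \cite{CSG}.
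\end{itemize}

For the first two requirements, the general result is negative. Abbe and Boix-Adser\`a \cite{AB} and Polyanskiy and Wu \cite{PW} bounded the information about two labels by the probability that the two vertices are connected in a bond percolation. Their proofs replace each noisy observation by one that is either perfect or erased.

That replacement cannot be reversed edge by edge, because a noisy observation never gives certainty. The usual achievability arguments also fail on simple hosts. Averaging over paths needs many nearly disjoint paths, which the square lattice lacks. Counting cuts fails if two vertices are joined by a large number of long disjoint paths, although percolation connects them.

We show that the percolation bound is nevertheless tight up to an absolute constant, on every host and for every pair of vertices.

\section{Results}

The paper establishes:
\begin{itemize}
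\item[(i)] an estimator (\texttt{Cut-resampling}) whose errors follow an explicit ferromagnetic law;
\item[(ii)] a two-sided comparison between community detection and percolation;
\item[(iii)] a polynomial-time algorithm (\texttt{Ball-estimation}) that attains the percolation bound from a small set of revealed labels.
\end{itemize}

\subsection{Definitions and terminologies}

A \emph{host} on $V=[n]$ is a symmetric array $w$ of nonnegative weights with zero diagonal. It is known to the estimator.

\begin{definition}
In the block model $\G(w,a,b)$, the labels $\sigma_u\in\{\pm1\}$ are independent and uniform. Given the labels, each pair $\{u,v\}$ independently receives a Poisson number $Y_{uv}$ of edges. The mean is $aw_{uv}$ if $\sigma_u=\sigma_v$, and $bw_{uv}$ otherwise. The \emph{signal strength} is
\[
s=(\sqrt a-\sqrt b)^2 .
\]
\end{definition}

The hosts $w\equiv1/n$ and $w\equiv\ln(n)/n$ give the Poisson versions of the two regimes in \cite{AS}, and $s/2$ is the CH-divergence between the two community profiles. Keeping each edge with probability $1/4$ turns $\G(w,a,b)$ into $\G(w,a/4,b/4)$. The Poisson law is used for concreteness: Section~\ref{limits} allows an arbitrary channel on each pair.

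We measure the information about a pair by
\[
\rho(u,v)=\E\big[\,\E[\sigma_u\sigma_v\mid Y]^2\,\big].
\]

\begin{definition}
Weak recovery is solvable on a sequence of hosts if some estimator $\hat\sigma\in\{\pm1\}^n$ satisfies $\liminf_n\E\big[(\frac1n\sum_u\hat\sigma_u\sigma_u)^2\big]>0$.
\end{definition}

\begin{definition}
Let $\pp_t$ be the bond percolation in which each pair is open independently with probability $1-e^{-tw_{uv}}$. Write $u\lra v$ if an open path joins $u$ and $v$. For a sequence of hosts, set
\[
\chi_n(t)=\frac1{n^2}\sum_{u,v}\pp_t(u\lra v),\qquad t_c=\inf\{t:\liminf_n\chi_n(t)>0\}.
\]
Thus $t_c$ is the threshold for a giant component.
\end{definition}

\subsection{Main results}

The statements below are for the block model. The general versions are in Sections~\ref{limits} and~\ref{efficient}.

\medskip\noindent\textbf{The law of the errors.} Consider the ferromagnetic Ising measure
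\begin{equation}\label{ising}
\mu(\tau)\ \propto\ \exp\Big(-\frac s2\sum_{u<v}w_{uv}\one\{\tau_u\ne\tau_v\}\Big),\qquad\tau\in\{\pm1\}^V .
\end{equation}

\begin{theorem}[See Theorem \ref{identity}]\label{A}
For every host and all $a,b\ge0$, the error pattern $(\hat\sigma_u\sigma_u)_{u\in V}$ of \texttt{Cut-resampling} is independent of $\sigma$ and has law $\mu$.
\end{theorem}

Every result on order in the Ising ferromagnet is therefore a recovery guarantee. On the complete host, this one identity gives the known sharp constants at large degree.
\begin{itemize}
\item For $w\equiv\ln(n)/n$ and $s>2$, the pattern is constant with probability $1-o(1)$, since $\sum_{1\le j\le n/2}\binom nj n^{-sj(1-j/n)/2}\to0$. This is the exact recovery threshold \cite{ABH,MNS3,AS}.
\item For $w\equiv1/n$, $\mu$ is the Curie--Weiss model, whose magnetization solves $m=\tanh(sm/4)$. The error rate is $e^{-(1+o(1))s/2}$ for large $s$, which is the optimal exponent \cite{YP16,ZZ}.
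\end{itemize}

\medskip\noindent\textbf{Weak recovery and percolation.}

\begin{theorem}[See Theorem \ref{sandwich}]\label{B}
For every host, all $a,b\ge0$ and all vertices $u,v$,
\[
\pp_{s/4}(u\lra v)\ \le\ \rho(u,v)\ \le\ \pp_s(u\lra v).
\]
\end{theorem}

The upper bound is that of \cite{AB,PW}. The lower bound is the new part.

\begin{corollary}\label{weak}
On every sequence of hosts, weak recovery is solvable if $s>4t_c$, and it is not solvable if $s<t_c$.
\end{corollary}

Some gap is unavoidable in any criterion based on $s$ and $t_c$. The host $w\equiv1/n$ has $t_c=1$. Its threshold $(a-b)^2=2(a+b)$ reads $s=2(a+b)/(\sqrt a+\sqrt b)^2$, and the right side takes every value in $(1,2]$. So the constant in the converse is optimal, and $4$ cannot be replaced by a number below $2$.

\medskip\noindent\textbf{Efficient recovery.} Suppose now that the labels are revealed on a random set $R$, which contains each vertex independently with probability $\varepsilon$.

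\begin{theorem}[See Theorem \ref{algo}]\label{C}
Fix $a,b,\Delta$ and $\varepsilon,\delta>0$. On every host with $\max_u\sum_vw_{uv}\le\Delta$, \texttt{Ball-estimation} runs in polynomial time. Its mean square error in $\G(w,a,b)$, at every vertex, is at most $\delta$ above the minimum mean square error in $\G(w,a/4,b/4)$.
\end{theorem}

In particular, suppose that weak recovery is solvable in $\G(w,a/4,b/4)$ by any method. Then the algorithm attains a positive correlation that does not depend on $\varepsilon$. In this semi-supervised setting, no geometry can create an information--computation gap of more than a factor $4$.

We do not determine the exact threshold of a general host. We also do not give an efficient algorithm for a general host when no labels are revealed.

\subsection{Information theoretic interpretation of the results}

As in \cite{AS}, the block model is a linear code sent through a memoryless channel: the code bits are the products $\sigma_u\sigma_v$. Percolation is the same code sent through an erasure channel. Theorem~\ref{B} compares the two channels, and its proof uses only linearity.

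\begin{corollary}\label{codes}
Send a uniform codeword of any binary linear code through a memoryless channel $W$ with Bhattacharyya coefficient $Z=\int\sqrt{W(y|0)W(y|1)}\,dy$. Let $L$ be any linear map on the code. Then the value of $L$ can be decoded with probability at least the probability that it is determined after independent erasures at rate $2Z/(1+Z)$.
\end{corollary}

When $L$ is the identity, results of this type are known, with the better rate $\log_2(1+Z)$ \cite{Sam,HSS}. The point here is that $L$ may be a single bit, while the rest of the codeword stays undecodable. That is the situation in weak recovery, where isolated vertices can never be labelled.

\section{Proof Techniques and Algorithms}

\subsection{Fundamental limits and the \texttt{Cut-resampling} algorithm}

The posterior of the block model is a disordered spin system with a random normalizing constant. We remove this difficulty by damaging the data on purpose.

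\medskip\noindent\textbf{The \texttt{Cut-resampling} algorithm.} The inputs are $w,a,b$ and $Y$.
\begin{enumerate}
\item Draw $\tau$ from the Ising measure \eqref{ising}, without looking at $Y$.
\item For each pair with $\tau_u\ne\tau_v$, replace $Y_{uv}$ by an independent Poisson variable of mean $\sqrt{ab}\,w_{uv}$. Call the result $\tilde Y$.
\item Discard $\tau$. Output a labelling drawn with probability proportional to the \emph{square root} of its likelihood at $\tilde Y$.
\end{enumerate}

Let $\sigma'=\sigma\tau$. On a pair where $\sigma_u\sigma_v=\sigma'_u\sigma'_v$, the damaged data follow the likelihood of both labellings. On any other pair they follow the normalized geometric mean of the two likelihoods, and the normalizing constant cancels the Ising weight of that pair. The joint law of $(\sigma,\sigma',\tilde Y)$ therefore factorizes, so that $\sigma$ and $\sigma'$ are independent samples from the posterior given $\tilde Y$. Step 3 draws a third sample. It must differ from the truth in the same way as $\sigma'$ does, that is, by an Ising configuration.

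The random-cluster representation of $\mu$ then gives the comparison with percolation. Step 3 is not claimed to be efficient.

\subsection{Efficient recovery and the \texttt{Ball-estimation} algorithm}

In percolation, a large cluster contains a revealed vertex close to each of its points. Our lower bound holds for every host, so it can be applied to a ball. It shows that the data near a vertex are already enough.

Balls in a dense host are too large to enumerate. We therefore separate heavy pairs, which are few, from light pairs, which we follow only when they carry an edge.

\medskip\noindent\textbf{The \texttt{Ball-estimation} algorithm.} For each vertex $o$, do the following. The constants are set in Section~\ref{efficient}.
\begin{enumerate}
\item Find a band of weights that matters little for $o$. Call the pairs above it heavy and those below it light, and ignore the band.
\item Explore from $o$ to a bounded depth, along heavy pairs and along edges observed on light pairs.
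\item Output the posterior mean of $\sigma_o$ in the explored region, treating each light edge as a noisy report that its endpoints agree.
\end{enumerate}

\section{Infinite networks and larger label sets}\label{appl}

On an infinite host, $\rho(u,v)$ is the increasing limit of its values on finite subgraphs.

\begin{corollary}\label{infinite}
In parts 1 and 2, each edge $uv$ of a graph reports $\sigma_u\sigma_v$, flipped independently with probability $\eta$.
\begin{enumerate}
\item Consider an infinite, connected, locally finite graph. The label of a vertex can be reconstructed from the reports and the labels at distance $r$, with an advantage bounded below as $r\to\infty$, for some $\eta\in(0,1/2)$ if and only if the bond percolation threshold satisfies $p_c<1$.
\item On $\Z^2$, we have $\inf_{u,v}\rho(u,v)>0$ if $2\sqrt{\eta(1-\eta)}<\sqrt2-1$, and in particular for $\eta\le0.0449$.
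\item In the block model on $\Z$ with $w_{uv}=|u-v|^{-\alpha}$ and $\alpha>1$, we have $\inf_{u,v}\rho(u,v)>0$ for large $s$ if and only if $\alpha\le2$.
\end{enumerate}
\end{corollary}

Part 1 covers every transitive graph of superlinear growth, by \cite{DGRSY}. In physical terms, it characterizes the graphs on which the random-bond Ising model has an ordered phase on the Nishimori line \cite{Nish}. For comparison with part 2, contour counting gives $0.0373$ in the closely related toric-code problem \cite{DKLP}.

The method also applies to $k$ communities in the \emph{censored} model. There the labels lie in $\Z_k$, and each edge of the host reports the difference of its labels through a symmetric channel. The error pattern is a Potts ferromagnet, and the factor $4$ becomes $2k$. For angles observed in Gaussian noise, the error pattern is the XY model. These cases are included in Section~\ref{limits}.

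\section{Further literature}

The table lists earlier results for two communities beyond the complete host.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Work & Host & Result\\
\hline
Evans, Kenyon, Peres, Schulman \cite{EKPS} & trees & sharp threshold\\
Abbe et al.\ \cite{AMMSS} & $\Z^d$, $d\ge2$ & recovery at low noise\\
Abbe, Baccelli, Sankararaman \cite{ABS} & Euclidean graphs & recovery at high density\\
Abbe, Boix-Adser\`a \cite{AB}; Polyanskiy, Wu \cite{PW} & all & percolation converse\\
This paper & all & matching achievability\\
\hline
\end{tabular}
\end{center}

Garban and Spencer \cite{GS} treat continuous groups on lattices by averaging over paths. Easo, Severo and Tassion \cite{EST} show that cut counting converges under a uniform form of $p_c<1$. Theorem~\ref{B} needs no uniformity.Local algorithms with side information are known to be optimal on amenable graphs \cite{EM} and for two communities on locally tree-like graphs \cite{YuP}. Theorem~\ref{C} gives up a constant factor and needs no geometric assumption.

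Several of our ingredients are classical. The weights in \eqref{ising} are the terms of the Bhattacharyya union bound. It is well known in physics that two replicas of a random-bond Ising model average to a pure one; see for instance \cite{FBAV}. Lemma~\ref{fk} is the Edwards--Sokal coupling \cite{ES} together with Fortuin's comparison inequality \cite{For}. Lemma~\ref{converse} is the argument of \cite{AB,PW}, included for completeness.

The new step, to our knowledge, is that the two-replica model at half the inverse temperature can be \emph{produced from the true data} by randomization alone. This turns a formal calculation into an estimator.

\section{Open problems}

With $k\ge3$ communities, the usual block model reports only whether two labels are equal. This is not a linear observation, and our achievability proof does not apply to it. We expect a version of Theorem~\ref{B} to hold, with constants depending on $k$.

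The best constant in Corollary~\ref{weak} lies between $2$ and $4$, and we do not know its value. It is also open whether Theorem~\ref{C} holds without revealed labels, or without the loss of a constant factor.

\section{Fundamental limits}\label{limits}

\subsection{Formal results}

Let $\Gamma$ be a finite abelian group, written additively, and let $\sigma$ be uniform on $\Gamma^V$. Let $(\ell_e)_{e\in E}$ be a finite family of homomorphisms $\Gamma^V\to\Gamma$. Given $\sigma$, the observations $Y_e$ are independent, with densities $W_e(\cdot\,|\,\ell_e(\sigma))$.

A pair of vertices corresponds to $\ell_e(\sigma)=\sigma_u-\sigma_v$. A revealed label corresponds to $\ell_e(\sigma)=\sigma_v$ with a noiseless channel. A linear code corresponds to the columns of a generator matrix.

\begin{definition}
A channel $W$ with input in $\Gamma$ is \emph{admissible} if the following hold for every $t\in\Gamma$.
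\begin{enumerate}
\item The coefficient $Z(t)=\int\sqrt{W(y|g)W(y|g+t)}\,dy$ does not depend on $g$.
\item If $Z(t)>0$, there is a Markov kernel $T_t$ which, for every $g$, maps $W(\cdot|g)$ to the density $\sqrt{W(\cdot|g)W(\cdot|g+t)}/Z(t)$.
\end{enumerate}
It is \emph{equidistant} if, in addition, $Z(t)$ has the same value $Z$ for all $t\ne0$.
\end{definition}

One can always take $T_0$ to be the identity.

\begin{lemma}\label{examples}
The following channels are equidistant:
\begin{enumerate}
\item[(a)] every channel with input in $\Z_2$;
\item[(b)] the symmetric channel on a group of order $k$, which outputs its input with probability $\lambda$ and a uniform element otherwise.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{identity}
Suppose that all the channels are admissible, and let
\[
\mu(\tau)=\frac1{\mathcal Z}\prod_{e\in E}Z_e(\ell_e(\tau))
\]
be the resulting probability density on $\Gamma^V$. There is a randomized estimator $\hat\sigma(Y)$ such that $\hat\sigma-\sigma$ is independent of $\sigma$ and has law $\mu$. Moreover, for every complex function $f$ on $\Gamma^V$ and for $\tau\sim\mu$ independent of $\sigma$,
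\begin{equation}\label{corr}
\E\big|\E[f(\sigma)\mid Y]\big|^2\ \ge\ \E\big[f(\sigma+\tau)\overline{f(\sigma)}\big].
\end{equation}
\end{theorem}

For $q\in[0,1]^E$, let $\omega_q$ contain each $e$ independently with probability $q_e$. For real $f$, let $M_q(f)$ be the minimum mean square error in estimating $f(\sigma)$ from $\omega_q$ and the exact values $(\ell_e(\sigma))_{e\in\omega_q}$. It is nonincreasing in $q$. For $\xi\subseteq E$, put
\[
K_\xi=\{\tau\in\Gamma^V:\ell_e(\tau)=0\text{ for all }e\in\xi\}.
\]

\begin{theorem}\label{sandwich}
Suppose that $|\Gamma|=k$ and that all the channels are equidistant. Set
\[
p_e=\frac{1-Z_e}{1+(k-1)Z_e},\qquad q_e=1-Z_e^2 .
\]
\begin{enumerate}
\item For every real function $f$, we have $M_q(f)\le\mmse(f\mid Y)\le M_p(f)$.
\item If $Y^{(1)},\dots,Y^{(2k)}$ are conditionally independent copies of $Y$, then
\[
\mmse\big(f\mid Y^{(1)},\dots,Y^{(2k)}\big)\le M_q(f)\le\mmse(f\mid Y).
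\]
\item For every subgroup $H$ of $\Gamma^V$, the estimator of Theorem~\ref{identity} satisfies
\[
\pp(\hat\sigma-\sigma\in H)\ge\pp(K_{\omega_p}\subseteq H).
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{identity}}

\begin{proof}[Proof of Lemma \ref{examples}]
(a) For $t=1$, the function $\sqrt{W(\cdot|g)W(\cdot|g+1)}$ does not depend on $g$. The kernel $T_1$ ignores its input and samples from this function, normalized.

(b) Condition 1 and equidistance hold by symmetry. Condition 2 is immediate for $\lambda\in\{0,1\}$. Otherwise let $x^2>1$ be the ratio between the probability of the correct output and that of a given wrong one, so that $\lambda=(x^2-1)/(x^2-1+k)$.

For $t\ne0$, the geometric mean gives relative weight $x$ to each of $g$ and $g+t$, and weight $1$ to the other elements. It therefore outputs a uniform element of $\{g,g+t\}$ with probability
\[
\lambda'=\frac{2(x-1)}{2(x-1)+k},
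\]
and a uniform element of $\Gamma$ otherwise. Since $2(x-1)\le x^2-1$, we have $\lambda'\le\lambda$. With probability $\lambda'/\lambda$, let $T_t$ add a uniform element of $\{0,t\}$ to its input. Otherwise let it output a uniform element of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
We have $\mathcal Z>0$, because $Z_e(0)=1$. Draw $\tau\sim\mu$ independently of $(\sigma,Y)$. For each $e$, obtain $\tilde Y_e$ by applying the kernel $T_{\ell_e(\tau)}$ of $W_e$ to $Y_e$, with independent randomness. Put $\sigma'=\sigma+\tau$ and
\[
\psi(x,y)=\prod_{e\in E}\sqrt{W_e(y_e\,|\,\ell_e(x))}.
\]

By linearity, $\ell_e(\sigma')=\ell_e(\sigma)+\ell_e(\tau)$. Admissibility then shows that, given $\sigma$ and $\tau$, the density of $\tilde Y$ is
\[
\frac{\psi(\sigma,y)\,\psi(\sigma',y)}{\prod_eZ_e(\ell_e(\tau))}.
\]
The denominator is $\mathcal Z\mu(\tau)$. The joint density of $(\sigma,\sigma',\tilde Y)$ at $(x,x',y)$ is therefore proportional to
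\begin{equation}\label{factor}
\psi(x,y)\,\psi(x',y).
\end{equation}
This also holds when $\mu(x'-x)=0$, since then \eqref{factor} vanishes for almost every $y$.

By \eqref{factor}, $\sigma$ and $\sigma'$ are conditionally independent given $\tilde Y$, each with density proportional to $\psi(\cdot,\tilde Y)$. Draw $\hat\sigma$ from this density with fresh randomness. Then $(\sigma,\hat\sigma)$ has the same law as $(\sigma,\sigma')=(\sigma,\sigma+\tau)$. The construction of $\hat\sigma$ uses only $Y$ and independent randomness, which proves the first claim.

Conditional independence also gives
\[
\E\big|\E[f(\sigma)\mid\tilde Y]\big|^2=\E\big[f(\sigma')\overline{f(\sigma)}\big].
\]
As $\sigma\to Y\to\tilde Y$ is a Markov chain, Jensen's inequality yields \eqref{corr}.
\end{proof}

\begin{remark}
The same proof works on the circle, with Haar measure in place of the uniform law. Suppose that $Y_{uv}=\lambda e^{i(\sigma_u-\sigma_v)}+N_{uv}$, where the real and imaginary parts of $N_{uv}$ are independent standard Gaussians. Then $Z(t)=\exp(-\lambda^2(1-\cos t)/4)$. The kernel $T_t$ multiplies by $(1+e^{it})/2$ and adds the Gaussian noise needed to restore the variance. So on every graph the error pattern is the XY model at inverse temperature $\lambda^2/4$.
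\end{remark}

\subsection{Proof of Theorem \ref{sandwich}}

\begin{lemma}\label{fk}
Let $|\Gamma|=k$ and $z\in[0,1]^E$. Let $\tau$ have law proportional to $\prod_{e:\ell_e(\tau)\ne0}z_e$, and set $p_e=(1-z_e)/(1+(k-1)z_e)$. One can couple $\tau$ with random sets $\omega_p\subseteq\xi\subseteq E$ so that, given both sets, $\tau$ is uniform on $K_\xi$. Consequently, for real $f$ and $\sigma$ independent of $\tau$,
\begin{equation}\label{fkcorr}
\E[f(\sigma)f(\sigma+\tau)]\ \ge\ \E f(\sigma)^2-M_p(f).
\end{equation}
\end{lemma}

\begin{proof}
Give the pair $(\tau,\xi)$ the weight
\[
\one\{\tau\in K_\xi\}\prod_{e\in\xi}(1-z_e)\prod_{e\notin\xi}z_e .
\]
Summing over $\xi$ gives the law of $\tau$. Given $\xi$, the configuration $\tau$ is uniform on $K_\xi$.

Conditionally on $\xi\setminus\{e\}$, the probability that $e\in\xi$ is
\[
\frac{(1-z_e)|K_{\xi\cup\{e\}}|}{(1-z_e)|K_{\xi\cup\{e\}}|+z_e|K_{\xi\setminus\{e\}}|}.
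\]
The group $K_{\xi\cup\{e\}}$ is the kernel of $\ell_e$ on $K_{\xi\setminus\{e\}}$, so its index is at most $k$. The probability above is thus at least $p_e$. By averaging, the same bound holds conditionally on the status of any set of other elements. Revealing the elements of $E$ one at a time gives a coupling with $\omega_p\subseteq\xi$. We then draw $\tau$ uniformly from $K_\xi$.

Given $\xi$ and $\sigma$, the point $\sigma+\tau$ is uniform on the coset $\sigma+K_\xi$. This coset carries the same information as $(\ell_e(\sigma))_{e\in\xi}$. For fixed $\xi$ we therefore have
\[
\E[f(\sigma)f(\sigma+\tau)]=\E\Big[\E\big[f(\sigma)\mid(\ell_e(\sigma))_{e\in\xi}\big]^2\Big].
\]
The right side is nondecreasing in $\xi$, which proves \eqref{fkcorr}.
\end{proof}

\begin{lemma}[After \cite{AB,PW}]\label{converse}
For equidistant channels, $\mmse(f\mid Y)\ge M_q(f)$, where $q_e=1-Z_e^2$.
\end{lemma}

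\begin{proof}
Replace the observations by erasure channels one at a time. Fix $e$, let $X=\ell_e(\sigma)$, and condition on all the other current observations. Let $\pi$ be the conditional law of $X$, and let $h(g)$ be the conditional mean of $f$ given $X=g$.

For any channel applied to $X$, the mean square error is $\E\Var(f\mid X)$ plus the error in estimating $h(X)$. If $X$ is erased with probability $Z_e^2$ and shown otherwise, the second term is $Z_e^2\Var_\pi(h)$. For the channel $W_e$, with $\bar W=\sum_g\pi_gW_e(\cdot|g)$, it is
\[
\frac12\sum_{g\ne g'}\pi_g\pi_{g'}(h(g)-h(g'))^2\int\frac{W_e(y|g)W_e(y|g')}{\bar W(y)}\,dy .
\]
By Cauchy--Schwarz and $\int\bar W=1$, each integral with $\pi_g\pi_{g'}>0$ is at least $Z_e^2$. The sum is thus at least $Z_e^2\Var_\pi(h)$, and no replacement increases the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sandwich}]
Part 1 follows from Lemma~\ref{converse}, from \eqref{corr}, and from \eqref{fkcorr} with $z_e=Z_e$.

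For part 2, treat the copies as separate observations. The measure $\mu$ then has the form in Lemma~\ref{fk} with $z_e=Z_e^{2k}$. For $x=Z_e^2$, we have $1+x+\dots+x^{k-1}\ge1+(k-1)x^k$, and therefore
\begin{equation}\label{copies}
\frac{1-x^k}{1+(k-1)x^k}\ \ge\ 1-x .
\end{equation}
The left inequality of part 2 now follows from \eqref{corr} and \eqref{fkcorr}. The right one is Lemma~\ref{converse}.

For part 3, the coupling of Lemma~\ref{fk} gives $\tau\in K_\xi\subseteq K_{\omega_p}$.
\end{proof}

\subsection{Proofs of the consequences}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Identify $\{\pm1\}$ with $\Z_2$. The two Poisson laws on the pair $uv$ have coefficient $Z_{uv}=e^{-sw_{uv}/2}$, and their normalized geometric mean is Poisson with mean $\sqrt{ab}\,w_{uv}$. Hence the estimator of Theorem~\ref{identity} is \texttt{Cut-resampling}, and its error law is \eqref{ising}.

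Take $f=\sigma_u\sigma_v$. Exact observations determine $f$ if they connect $u$ to $v$, and are independent of $f$ otherwise. So $1-M_q(f)$ is the connection probability. We have $q_{uv}=1-e^{-sw_{uv}}$. Inequality \eqref{copies}, with $k=2$ and $x=e^{-sw_{uv}/4}$, gives
\begin{equation}\label{quarter}
p_{uv}\ge1-e^{-sw_{uv}/4}.
\end{equation}
Since $\rho(u,v)=1-\mmse(f\mid Y)$, Theorem~\ref{B} follows from Theorem~\ref{sandwich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
By \eqref{fkcorr} and \eqref{quarter}, the expected squared overlap of \texttt{Cut-resampling} is $n^{-2}\sum_{u,v}\E[\tau_u\tau_v]\ge\chi_n(s/4)$. For any estimator, Cauchy--Schwarz gives $\E[\hat\sigma_u\hat\sigma_v\sigma_u\sigma_v]\le\rho(u,v)^{1/2}$. Its expected squared overlap is therefore at most $\chi_n(s)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codes}]
Apply part 3 of Theorem~\ref{sandwich}, with $H$ the set of messages whose codeword lies in the kernel of $L$. Here $1-p_e=2Z/(1+Z)$.
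\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
For the reports in parts 1 and 2, $Z=2\sqrt{\eta(1-\eta)}$.

For part 1, apply Theorem~\ref{sandwich} to the ball of radius $r$ around a vertex $o$, with the labels at distance $r$ revealed. The second moment of the posterior mean of $\sigma_o$ lies between the probabilities that $o$ is connected to distance $r$ at the parameters $(1-Z)/(1+Z)$ and $1-Z^2$. The first parameter tends to $1$ as $\eta\to0$. The second is below $1$ for all $\eta\in(0,1/2)$.

For part 2, apply \eqref{corr} to growing boxes. It bounds $\rho(u,v)$ below by the two-point function of the free Ising model with $e^{-2J}=Z$. That function is bounded away from zero when $J>\frac12\ln(1+\sqrt2)$; see \cite{Gri}.

For part 3, let the box grow in Theorem~\ref{B}. If $\alpha>2$, all clusters are finite \cite{Sch}, so $\pp_s(0\lra v)\to0$ as $v\to\infty$. If $\alpha\le2$ and $t$ is large, there is an infinite cluster \cite{NS}, and it is unique \cite{AKN}. Harris' inequality then bounds $\pp_t(u\lra v)$ away from zero.
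\end{proof}

\section{Efficient recovery}\label{efficient}

\subsection{Formal results}

Write $o\lra R$ if the open cluster of $o$ meets the revealed set. Probabilities of this event include the randomness of $R$.

\begin{theorem}\label{algo}
Fix $a,b,\Delta\ge0$ and $\varepsilon,\delta\in(0,1)$. Let $w$ be any host with $\max_u\sum_vw_{uv}\le\Delta$. Given $w$, a sample of $\G(w,a,b)$ and the labels on $R$, \texttt{Ball-estimation} outputs numbers $\hat m_o\in[-1,1]$ such that
\[
\E(\sigma_o-\hat m_o)^2\le\pp_{s/4}(o\nlra R)+14\delta\qquad\text{for every }o.
\]
It uses $O(n^3)$ arithmetic operations, with a constant depending only on $a,b,\Delta,\varepsilon,\delta$. In $\G(w,a/4,b/4)$, every estimator of $\sigma_o$ has mean square error at least $\pp_{s/4}(o\nlra R)$.
\end{theorem}

This implies Theorem~\ref{C}. To see the consequence stated after that theorem, let $C_o$ be the cluster of $o$. By concavity,
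\[
\pp_{s/4}(o\lra R)=\E\big[1-(1-\varepsilon)^{|C_o|}\big]\ge\big(1-(1-\varepsilon)^n\big)\,\E|C_o|/n .
\]
The average of the right side over $o$ is $\chi_n(s/4)-o(1)$. By the proof of Corollary~\ref{weak}, $\chi_n(s/4)$ is bounded away from zero if weak recovery is solvable in $\G(w,a/4,b/4)$.

\subsection{Proof of Theorem \ref{algo}}

The last claim is Lemma~\ref{converse}, applied conditionally on $R$. For the first claim, we may assume $a\ne b$. Put $c=(a+b)/2$. Under $\pp_{s/4}$, a pair $e$ is open with probability at most $cw_e$.

\medskip\noindent\textbf{Step 1: choosing the scale.} Choose an integer $r\ge1$ with $(1-\varepsilon)^r\le\delta$, and let $L=\lceil r(1+c\Delta)^r/\delta\rceil$. Starting from $\theta_0=1$, define
\[
d_j=1+\frac\Delta{\theta_j}+c\Delta,\qquad N_j=\Big\lceil\frac{d_j^{\,r}}\delta\Big\rceil,\qquad
\theta_{j+1}=\min\Big\{\frac{\theta_j}2,\ \frac{\delta}{cN_j^2d_j^{\,2r+1}}\Big\}.
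\]

Fix $o$. Let $\Xi_j$ be the sum of $\prod_ecw_e$ over the walks of length at most $r$ from $o$ that use a pair with weight in $(\theta_{j+1},\theta_j]$. A walk is counted for at most $r$ values of $j$, so $\sum_j\Xi_j\le r(1+c\Delta)^r$. Hence $\Xi_j\le\delta$ for some $j<L$. Such a $j$ can be found with a constant number of matrix--vector products.

Fix this $j$, and write $N=N_j$ and $d=d_j$. Call a pair \emph{heavy} if its weight exceeds $\theta_j$, and \emph{light} if its weight is at most $\theta_{j+1}$. Each vertex is in at most $\Delta/\theta_j$ heavy pairs.

Suppose that $o\lra R$, but that no open path of length at most $r$ joins $o$ to $R$. Then at least $r$ vertices lie within open distance $r$ of $o$, and none of them is revealed. This has probability at most $\delta$. Together with $\Xi_j\le\delta$, this gives
\begin{equation}\label{short}
\pp_{s/4}\big(o\lra R\text{ by a path of at most $r$ heavy or light pairs}\big)\ge\pp_{s/4}(o\lra R)-2\delta .
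\end{equation}

\medskip\noindent\textbf{Step 2: an auxiliary model.} Keep the labels, the revealed set and the counts on heavy pairs as they are. On each light pair $e=uv$, place a Poisson number of edges with mean $cw_e$, independently of the labels. Each such edge carries a sign, which equals $\sigma_u\sigma_v$ with probability $a/(a+b)$. We write $\pp'$ and $\E'$ for this model.

In either model, form the multigraph consisting of all heavy pairs and of the edges on light pairs. Let $U$ be its ball of radius $r$ around $o$. Let $\Lambda$ be the set of light pairs with an endpoint at distance less than $r$, and let $F$ be the set of edges on those pairs. The \emph{view} consists of $U$, $F$, the counts on heavy pairs inside $U$, and the revealed labels in $U$.

In the auxiliary model, let $\phi$ be the posterior mean of $\sigma_o$ given the view and the signs on $F$. Conditionally on the light edges and on $R$, these data form an instance of Theorem~\ref{sandwich}. A light edge has coefficient $Z'=\sqrt{ab}/c$, and is open in $\omega_p$ with probability $(1-Z')/(1+Z')$.

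Now average over the light edges. A light pair $e$ carries an open edge with probability
\[
1-\exp\Big(-cw_e\frac{1-Z'}{1+Z'}\Big)\ \ge\ 1-e^{-sw_e/4},
\]
because $c(1-Z')=s/2$. Heavy pairs satisfy the same bound, by \eqref{quarter}. Every open path of length at most $r$ from $o$ lies in the view. Theorem~\ref{sandwich} and \eqref{short} therefore give
\begin{equation}\label{aux}
\E'(\sigma_o-\phi)^2\le\pp_{s/4}(o\nlra R)+2\delta .
\end{equation}

\medskip\noindent\textbf{Step 3: light edges are bridges.} Call the view \emph{regular} if $|U|\le N$ and every edge of $F$ is a bridge of the multigraph formed by $F$ and the heavy pairs inside $U$. We claim that
\begin{equation}\label{regular}
\pp'(\text{the view is regular})\ge1-2\delta .
\end{equation}

The expected number of self-avoiding paths of length at most $r$ from $o$ is at most $d^r$. Hence $\pp'(|U|>N)\le\delta$.

Explore the ball breadth first, revealing the light edges one at a time, and stop if more than $N$ vertices are found. Call $o$, and the far endpoint of each newly revealed light edge, an \emph{entry point}. A \emph{collision} occurs when a new entry point is within $2r+1$ heavy steps of an earlier one.

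Before the first collision there are at most $N$ entry points, so at most $Nd^{2r+1}$ vertices would cause one. At most $N$ vertices are explored, and each light pair has intensity at most $c\theta_{j+1}$. A collision thus has probability at most $cN^2d^{2r+1}\theta_{j+1}\le\delta$.

Suppose that there is no collision. Each vertex of $U$ is within $r$ heavy steps of exactly one entry point, and this divides $U$ into pieces. No heavy pair joins two pieces. Each edge of $F$ leads from an existing piece to a new one, so it is a bridge. This proves \eqref{regular}.

\medskip\noindent\textbf{Step 4: returning to the block model.} The algorithm computes the view from $Y$. If the view is regular, it assigns the sign $+$ to every edge of $F$ and outputs the corresponding value of $\phi$. Otherwise, or if that value is undefined, it outputs $0$. Computing $\phi$ is a sum over at most $2^N$ labellings, so the total cost is $O(n^3)$.

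Consider a regular view in the auxiliary model, and an edge $e\in F$. Flip the sign of $e$, together with all the labels on the side of $e$ that does not contain $o$. This preserves the conditional law given $(U,F)$, and it changes neither $\sigma_o$ nor $\phi$. Apply this operation to every negative edge. All the signs become $+$, and the loss $(\sigma_o-\phi)^2$ is unchanged.

Fix a regular view and labels $\sigma_U$ consistent with it. Let $h$ be the probability of these labels, of the heavy counts and of $R\cap U$. It is the same in both models. For $e=uv$, write
\[
c_e(\sigma)=c+\tfrac{a-b}2\,\sigma_u\sigma_v\in\{a,b\}.
\]
In the auxiliary model, an edge has sign $+$ with probability $c_e(\sigma)/(2c)$, and $2^{|F|}$ equally likely outcomes are mapped to the given one. After the flips, the outcome therefore has probability
\[
h\prod_{e\in F}c_e(\sigma)w_e\cdot\exp\Big(-c\sum_{e\in\Lambda}w_e\Big).
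\]
In the block model, the same outcome has probability
\[
h\prod_{e\in F}c_e(\sigma)w_e\cdot\E\exp\Big(-\sum_{e\in\Lambda}c_e(\sigma)w_e\Big),
\]
where the expectation is over the labels outside $U$.

If $e$ has an endpoint outside $U$, then $\E c_e(\sigma)=c$. At most $N^2$ pairs lie inside $U$, and for them $|c_e(\sigma)-c|\le c$. By Jensen's inequality, the second probability is at least
\[
e^{-cN^2\theta_{j+1}}\ge1-\delta
\]
times the first.

By \eqref{regular}, the two models can thus be coupled so that they give the same regular outcome with probability at least $(1-\delta)(1-2\delta)\ge1-3\delta$. The loss is always at most $4$. So \eqref{aux} gives
\[
\E(\sigma_o-\hat m_o)^2\le\pp_{s/4}(o\nlra R)+2\delta+12\delta ,
\]
which completes the proof. \qed

\end{document}
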